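\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{theo}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Harmonious Colorings of Graphs with Given Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is harmonious if each pair of colors appears on at most one edge. In 1991, McDiarmid and Luo proved that $2\Delta\sqrt{n-1}$ colors suffice for every graph with $n$ vertices and maximum degree $\Delta$. By coloring sparse auxiliary hypergraphs, we determine the correct order of magnitude for all $n$ and $\Delta$:
\begin{itemize}
\item The number of colors needed in the worst case is
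$$\Theta\left(\min\left\{n,\ \sqrt{\Delta n}+\Delta\sqrt{\frac{n}{\log n}}+\Delta^2\right\}\right).$$
\item Every graph with $m$ edges and maximum degree $O(\log m)$ has harmonious chromatic number $\Theta(\sqrt m)$. The condition on the degree cannot be weakened.
\end{itemize}
\end{abstract}

\section{Introduction}
A \emph{hypergraph} consists of a set of vertices and a family of vertex subsets, called \emph{edges}. We allow repeated edges. It has \emph{rank $k$} if no edge has more than $k$ vertices. The \emph{degree} of a vertex is the number of edges containing it, and the \emph{codegree} of two distinct vertices is the number of edges containing both. A \emph{matching} is a set of pairwise disjoint edges. The \emph{chromatic index} $\chi'(H)$ is the least number of matchings covering all edges of $H$.

Sparse graphs and hypergraphs can often be colored with fewer colors than the greedy algorithm uses, by a logarithmic factor. We apply this principle to a problem whose constraints involve two color classes at a time. We create the classes in many small batches, and arrange that each batch is governed by a sparse or random-like auxiliary structure.

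\subsection{The harmonious coloring problem}
A \emph{harmonious coloring} of a graph $G$ is a proper vertex coloring in which any two color classes are joined by at most one edge. The least number of colors in such a coloring is denoted by $h(G)$. The notion goes back to Frank, Harary and Plantholt~\cite{FHP} and to Hopcroft and Krishnamoorthy~\cite{HK}; see the survey of Edwards~\cite{Edsurvey}. Let $h(n,\Delta)$ be the maximum of $h(G)$ over all $n$-vertex graphs of maximum degree at most $\Delta$.

A graph with $m$ edges satisfies $\binom{h(G)}{2}\geq m$, and vertices with a common neighbor need different colors. These two facts give the standard lower bound
$$h(n,\Delta)=\Omega\left(\sqrt{\Delta n}+\min\{n,\Delta^2\}\right).$$
In 1987, Lee and Mitchem~\cite{LM} proved $h(n,\Delta)\leq(\Delta^2+1)\lceil\sqrt n\,\rceil$. In 1991, McDiarmid and Luo~\cite{ML} improved this to
$$h(n,\Delta)\leq 2\Delta\sqrt{n-1}.$$
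See also Krasikov and Roditty~\cite{KR}, and Edwards and McDiarmid~\cite{EM}. For fixed $\Delta$, Edwards~\cite{Ed} showed that $h(G)=(1+o(1))\sqrt{2m}$. These results give the order of $h(n,\Delta)$ when $\Delta=O(1)$ and when $\Delta=\Omega(\sqrt n)$. To our knowledge, it was not known anywhere in between. For example, at $\Delta=n^{1/3}$ the bounds above are $\Omega(n^{2/3})$ and $O(n^{5/6})$. We determine the order in the whole range.

\begin{theo}\label{main}
For all integers $1\leq\Delta<n$,
$$h(n,\Delta)=\Theta\left(\min\left\{n,\ \sqrt{\Delta n}+\Delta\sqrt{\frac{n}{\log n}}+\Delta^2\right\}\right),$$
where the implied constants are absolute.
\end{theo}

Thus the order is $\sqrt{\Delta n}$ up to $\Delta=\log n$, then $\Delta\sqrt{n/\log n}$ up to $\Delta=\sqrt{n/\log n}$, then $\Delta^2$ up to $\Delta=\sqrt n$, and $n$ afterwards. The lower bound is short, and the main work is in the upper bound. We do not determine the leading constants. There is also a version in terms of the number of edges.

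\begin{cor}\label{edges}
Every graph $G$ with $m\geq2$ edges and maximum degree $\Delta$ satisfies
$$h(G)=O\left(\sqrt m+\sqrt{\frac{\Delta m}{\log m}}+\Delta^2\right).$$
In particular, $h(G)=\Theta(\sqrt m)$ whenever $\Delta=O(\log m)$.
\end{cor}

The random graphs in Lemma~\ref{lower} show that the last statement fails once $\Delta/\log m\to\infty$.

\subsection{Sparse graph and hypergraph coloring}
We use two coloring theorems. The first one extends Johansson's theorem on triangle-free graphs.

\begin{theo}[Alon, Krivelevich, Sudakov~\cite{AKS}]\label{AKS}
Let $2\leq f\leq d^2$. If a graph $\Gamma$ has maximum degree at most $d$ and each neighborhood spans at most $d^2/f$ edges, then $\chi(\Gamma)=O(d/\log f)$.
\end{theo}

The second one concerns edge-colorings. For fixed $k$ it follows from the theorem of Pippenger and Spencer~\cite{PS}. Matchings for growing $k$ were studied by Alon, Bollob\'as, Kim and Vu~\cite{ABKV}. We need ranks well above $\log D$, so we include a proof, which uses R\"odl's nibble~\cite{Rodl}.

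\begin{theo}\label{index}
Let $D$ be sufficiently large and $k\leq D^{1/20}$. Let $H$ be a rank $k$ hypergraph on at most $e^{\sqrt D}$ vertices, with degrees at most $D$ and codegrees at most $D^{1/20}$. Then
$$\chi'(H)=O\left(D\max\left\{1,\frac{k}{\log D}\right\}\right).$$
\end{theo}

Logarithms are natural. We use Chernoff's bound in the following form: if $X$ is hypergeometric or a sum of independent random variables with values in $[0,1]$, then
\begin{equation}\label{chernoff}
\P(X\geq t)\leq e^{-t/6}\qquad\text{for } t\geq 2\E X.
\end{equation}
We also use the following standard fact. If each of a sequence of indicators equals $1$ with probability at most $p$ given the past, then they can be coupled to lie below independent indicators of mean $p$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

In Section~\ref{sec:obs} we prove the lower bound and reduce the upper bound to Proposition~\ref{upper}. Section~\ref{sec:large} proves this proposition when the color classes are large, using Theorems~\ref{AKS} and~\ref{index}. When the classes are small, the auxiliary graphs need not be sparse enough for these theorems. Section~\ref{sec:small} treats that case by a comparison with random graphs.

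\section{Observations about harmonious colorings}\label{sec:obs}
Throughout, $G$ is an $n$-vertex graph of maximum degree at most $\Delta$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices with a neighbor in $A$. Two distinct vertices are \emph{close} if their distance is at most $2$. Each vertex is close to at most $\Delta^2$ others.

\subsection{Completing a partial coloring}
A family of disjoint vertex sets, called \emph{classes}, is \emph{admissible} if no class contains two close vertices and at most one edge joins any two classes. An admissible family that covers $V(G)$ is a harmonious coloring. The next lemma is a variant of the greedy argument in~\cite{ML}.

\begin{lemma}\label{complete}
Suppose that an admissible family covers $V(G)\setminus R$, and that each class sends at most $b$ edges to $R$. For each positive integer $t$, the family extends to a harmonious coloring with at most
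$$|R|/t+\Delta\max\{b,\Delta t\}+\Delta^2+1$$
new classes.
\end{lemma}
\begin{proof}
Color the vertices of $R$ one at a time with new colors, using each at most $t$ times. When we reach $v$, at most $|R|/t$ new colors are full, and at most $\Delta^2$ appear on vertices close to $v$. For each colored neighbor of $v$, we also exclude the new colors already joined to its class. There are at most $b$ of them if that class is old, and at most $\Delta t$ if it is new. Some color remains. The colored neighbors of $v$ lie in distinct classes, so this color keeps the family admissible.
\end{proof}

\subsection{The lower bound}
Parts a) and b) below are the standard bounds. Part c) is a first moment argument of the kind used by Alon, McDiarmid and Reed~\cite{AMR} for acyclic colorings, and by Bollob\'as and Pikhurko~\cite{BP} for labelings with distinct differences.

\begin{lemma}\label{lower}
Let $1\leq\Delta<n$, with $n$ sufficiently large. Then
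\begin{itemize}
\item[a)] $h(n,\Delta)=\Omega(\sqrt{\Delta n})$,
\item[b)] $h(n,\Delta)=\Omega(\min\{n,\Delta^2\})$,
\item[c)] $h(n,\Delta)\geq\frac1{100}\Delta\sqrt{n/\log n}$ if $1250\log n\leq\Delta\leq\sqrt{n/\log n}$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The union of $\lfloor n/(\Delta+1)\rfloor$ disjoint copies of $K_{\Delta+1}$ has at least $\Delta n/4$ edges.

b) We may assume that $x=\min\{\Delta,\sqrt n\}\geq10$. Take a prime $r\in[x/6,x/3]$. The incidence graph of a projective plane of order $r$ has at most $n$ vertices and degree $r+1\leq\Delta$. Any two of its $r^2+r+1$ points have a common neighbor.

c) Put $p=\Delta/(2n)$, $q=\frac1{100}\Delta\sqrt{n/\log n}$ and $t=\lfloor n^2/(8q^2)\rfloor$. Then
$$t\geq2,\qquad t\geq\frac{625\,n\log n}{\Delta^2},\qquad tp\leq\frac12.$$
By \eqref{chernoff}, with high probability $G(n,p)$ has maximum degree at most $\Delta$.

Fix a coloring with at most $q$ colors. Sorting the pairs of vertices by the colors of their ends gives at most $q^2$ groups. Inside these groups we find at least $(\binom n2-q^2t)/t\geq n^2/(4t)$ disjoint sets of $t$ pairs. If the coloring is harmonious, each of these sets contains at most one edge. Independently, each contains two edges with probability at least $\binom t2p^2(1-p)^{t-2}\geq t^2p^2/8$. So the coloring is harmonious with probability at most
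$$\exp(-n^2tp^2/32)=\exp(-t\Delta^2/128)\leq n^{-4n}.$$
A union bound over at most $n^n$ colorings finishes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{edges}}
In the next statement, $s$ is the size of the color classes that we aim for.

\begin{prop}\label{upper}
Let $c=10^{-4}$, let $n$ be sufficiently large, and let $s\geq2$ be an integer with
\begin{equation}\label{conds}
\Delta s^2\leq cn,\qquad \Delta^2s^2\leq cn\log n,\qquad \Delta^2s\leq cn.
\end{equation}
Then $h(G)=O(n/s)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $n$ is large. Outside the range of Lemma~\ref{lower}~c), we have $\Delta\sqrt{n/\log n}=O(\sqrt{\Delta n}+\Delta^2)$. Hence Lemma~\ref{lower} gives the lower bound.

For the upper bound, let $\Phi=\sqrt{\Delta n}+\Delta\sqrt{n/\log n}+\Delta^2$ and $s=\lfloor cn/\Phi\rfloor$. We always have $h(G)\leq n$, and this suffices if $s\leq1$. Otherwise \eqref{conds} holds, and Proposition~\ref{upper} gives $h(G)=O(\Phi)$.
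\end{proof}

\begin{proof}[Proof of Corollary~\ref{edges}]
As long as there are two vertices of degree at most $\Delta/2$ which are not close, identify them. The graph stays simple, with $m$ edges and degrees at most $\Delta$. A harmonious coloring of the new graph pulls back to one of the old graph.

At the end, at most $\Delta^2+1$ vertices have degree at most $\Delta/2$. So there are at most $n=\lceil4m/\Delta\rceil+\Delta^2+1$ vertices. Since $n\geq\sqrt m$, the bound follows from Theorem~\ref{main}.
\end{proof}

\section{Large color classes}\label{sec:large}
Here we prove Theorem~\ref{index}, and then Proposition~\ref{upper} for $s>n^{1/100}$.

\subsection{Proof of Theorem~\ref{index}}
\begin{lemma}\label{matching}
Let $D$ be sufficiently large, $k\leq D^{1/10}$ and $T=\min\{k,\lfloor\frac1{10}\log D\rfloor\}$. Let $H$ have rank $k$, degrees at most $D$ and codegrees at most $D^{1/10}$. Then there is a random matching that contains each edge of $H$ with probability at least $T/(10kD)$.
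\end{lemma}
\begin{proof}
By adding vertices of degree one, we may assume that all edges have size $k$. Put
$$\kappa=\frac1{2k},\qquad \gamma=\frac1{\log D},\qquad D_t=\big((1+\gamma)(1-\kappa)^{k-1}\big)^tD.$$
Since $(1-\kappa)^k\geq1/2$, we have $D_t\geq D^{0.9}$ for $t\leq T$. We construct hypergraphs $H=H_0\supseteq\dots\supseteq H_T$ such that $H_t$ has degrees at most $D_t$. The probabilities in the next three paragraphs are conditional on $H_t$.

Activate each edge of $H_t$ independently with probability $\kappa/D_t$. Add to the matching every activated edge that meets no other activated edge. A given edge is added with probability at least $(1-k\kappa)\kappa/D_t=\kappa/(2D_t)$.

A vertex $a$ of degree $d_a$ is \emph{kept} if it lies in no activated edge and an independent coin succeeds. The success probability of the coin is $(1-\kappa)(1-\kappa/D_t)^{-d_a}\leq1$. For a set $A$ of at most $2k$ vertices, let $z$ be $\sum_{a\in A}d_a$ minus the number of edges meeting $A$. Then $0\leq z\leq\binom{2k}2D^{1/10}$. All of $A$ is kept with probability $(1-\kappa)^{|A|}(1-\kappa/D_t)^{-z}$, and hence
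\begin{equation}\label{kept}
(1-\kappa)^{|A|}\leq\P(\text{all of $A$ is kept})\leq(1+2D^{-0.7})(1-\kappa)^{|A|}.
\end{equation}

Let $Y_a$ count the edges $e\ni a$ for which all of $e\setminus\{a\}$ is kept. By \eqref{kept},
$$\E Y_a\leq(1+2D^{-0.7})(1-\kappa)^{k-1}D_t,$$
and the indicators of two edges meeting only in $a$ have covariance at most $2D^{-0.7}$. There are at most $kD^{1/10}D_t\leq D^{-0.7}D_t^2$ other ordered pairs of edges through $a$. Thus $\operatorname{Var}Y_a\leq3D^{-0.7}D_t^2$, and Chebyshev's inequality gives $\P(Y_a>D_{t+1})\leq D^{-0.6}$. Let $H_{t+1}$ consist of those edges all of whose vertices $a$ are kept and satisfy $Y_a\leq D_{t+1}$. It has degrees at most $D_{t+1}$, and its edges avoid the matching chosen so far. An edge of $H_t$ lies in $H_{t+1}$ with probability at least
$$(1-\kappa)^k-kD^{-0.6}\geq(1-\gamma)(1-\kappa)^k.$$

Therefore each edge of $H$ enters the matching with probability at least
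$$\sum_{t=0}^{T-1}(1-\gamma)^t(1-\kappa)^{kt}\frac{\kappa}{2D_t}
=\frac1{4kD}\sum_{t=0}^{T-1}(1-\kappa)^t\left(\frac{1-\gamma}{1+\gamma}\right)^t
\geq\frac{T}{4kD}\cdot\frac12\cdot\frac45.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{index}]
Suppose that the uncolored edges form a hypergraph with degrees at most $D'$, where $D/k\leq D'\leq D$. Lemma~\ref{matching} applies with $D'$ in place of $D$. Let $T'$ be the corresponding value of $T$. Sample $\ell=\lceil20kD'/T'\rceil$ such matchings independently, and use one color for each. An edge remains uncolored with probability at most $e^{-2}<1/6$.

Changing one matching changes the number of uncolored edges at a given vertex by at most one. By the bounded differences inequality, this number exceeds $D'/2$ with probability at most
$$\exp\left(-2(D'/3)^2/\ell\right)\leq\exp(-D^{0.9}/100).$$
By a union bound, we can halve the degree bound using $O(D'\max\{1,k/\log D\})$ colors. Repeat this until the degrees are at most $D/k$. The numbers of colors used are bounded by a geometric series. The remaining edges can be colored greedily with at most $D+1$ further colors.
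\end{proof}

\subsection{Coloring the parts of a random partition}
Assume \eqref{conds} and $s>n^{1/100}$. We distinguish two cases:
$$\text{Case 1: }\ \Delta\leq n^{10^{-5}},\ \ Q=n^{10^{-3}};\qquad\qquad
\text{Case 2: }\ \Delta>n^{10^{-5}},\ \ Q=n^{10^{-6}}.$$
In both cases $s\geq Q^{10}$, and in Case 2 also $\Delta\geq Q^{10}$. Let $L=\lceil n/(sQ)\rceil$. From \eqref{conds} we get
\begin{equation}\label{params}
\frac\Delta L\leq n^{-0.49},\qquad\frac{\Delta^2}L\leq Q^{-8},\qquad\frac{\Delta s}L\leq cQ\min\left\{1,\frac{\log n}\Delta\right\}.
\end{equation}

Give each vertex an independent uniform label in $[L]$, and let $U_j$ be the set of vertices with label $j$. Put
$$T_j=\bigcup_{i>j}U_i,\qquad\theta_j=1-j/L,\qquad J=\lfloor(1-\log^{-2}n)L\rfloor.$$
Then $\theta_j\geq\log^{-2}n$ for $j\leq J$, and $\theta_J\leq2\log^{-2}n$. Fix an ordering of $V(G)$. Let $Z$ be the set of vertices that are close to an earlier vertex with the same label. No two vertices of $U_j'=U_j\setminus Z$ are close.

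We color $U_1',\dots,U_J'$ in turn. At step $j$, let $\mathcal H_j$ be the following rank $\Delta$ hypergraph. Its vertices are the classes created so far. For each $v\in U_j'$ it has one edge, consisting of the classes that contain a neighbor of $v$. An optimal edge-coloring of $\mathcal H_j$ partitions $U_j'$ into $\chi'(\mathcal H_j)$ sets. Give $v\in U_j'$ the weight
$$w(v)=1+\frac{|N(v)\cap T_j|}{\Delta\theta_j}\leq\frac s2.$$
Split each of the sets into pieces of weight at most $s$, so that all but one of its pieces have weight at least $s/2$. These pieces are the new classes. We make all choices by fixed rules, so the classes created in the first $j$ steps are determined by $U_1,\dots,U_j$.

The family stays admissible. Indeed, there are no edges inside $U_j'$, no vertex has two neighbors in one class, and two vertices in a new class have no neighbors in a common old class. Every class $C$ created at step $i$ satisfies
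\begin{equation}\label{class}
|C|\leq s\qquad\text{and}\qquad|N(C)\cap T_i|\leq\Delta s\theta_i.
\end{equation}

For $I\subseteq[L]$, write $X_I=N(\bigcup_{i\in I}U_i)$. Let $I(v)$ be the set of labels of the neighbors of $v$.

\begin{lemma}\label{partition}
With high probability, all of the following hold.
\begin{itemize}
\item[a)] Every $U_i$ has size at most $2sQ$, no vertex has three neighbors with its own label, and $|Z\cup T_J|\leq5n/\log^2n$.
\item[b)] For every $i$, at most $\Delta s/\log n$ vertices of $N(U_i)\setminus U_i$ lie in $Z$.
\item[c)] If $C$ is a class created at step $i$ and $i\leq j\leq J$, then $|N(C)\cap T_j|\leq2\Delta s\theta_j$.
\item[d)] If $I$ is a singleton or one of the sets $I(v)$, and $i\notin I$, then $\sum_{x\in U_i}|N(x)\cap X_I|\leq\Delta Q^3$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The sizes of $U_i$ and $T_J$ are controlled by \eqref{chernoff}. The expected number of vertices having three neighbors with their own label is at most $n(\Delta/L)^3=o(1)$. Finally, $\E|Z|\leq n\Delta^2/L\leq nQ^{-8}$, and we apply Markov's inequality.

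b) Condition on a set $U_i$ of size at most $2sQ$, and reveal the other labels in order. Each vertex outside $U_i$ joins $Z$ with conditional probability at most $\Delta^2/(L-1)\leq2Q^{-8}$. So the number in question is dominated by a binomial variable of mean at most $4\Delta sQ^{-7}$. Apply \eqref{chernoff}.

c) Given $U_1,\dots,U_i$, the vertices of $T_i$ lie in $T_j$ independently with probability $\theta_j/\theta_i$. Apply \eqref{class} and \eqref{chernoff}, noting that $\Delta s\theta_j\geq n^{1/200}$.

d) Condition on $I$ and on the sets $U_{i'}$ with $i'\in I$; in the case $I=I(v)$, this reveals the labels of $N(v)$. We may assume that these sets have size at most $2sQ$, so that $|X_I|\leq2\Delta^2sQ$. The other labels are independent and uniform on $[L]\setminus I$, which has size at least $L/2$. The sum consists of independent terms in $[0,\Delta]$. By \eqref{params}, its mean is at most $2\Delta|X_I|/L\leq4\Delta Q^2\log n$. Hence it exceeds $\Delta Q^3$ with probability at most $e^{-Q^3/6}$.

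In each application of \eqref{chernoff}, the union bound is over at most $n^2$ events.
\end{proof}

\begin{lemma}\label{step}
With high probability, $\chi'(\mathcal H_j)=O(Q)$ for all $j\leq J$.
\end{lemma}
\begin{proof}
Fix $j$ and consider the classes created before step $j$. Let $\Gamma$ be the graph on $T_{j-1}$ in which two vertices are adjacent if they have neighbors in a common class. Then $\chi'(\mathcal H_j)=\chi(\Gamma[U_j'])$. We claim that the conclusions of Lemma~\ref{partition} imply the following.
\begin{itemize}
\item[(i)] $|N(C)\cap T_{j-1}|\leq2\Delta s\theta_{j-1}$ for each class $C$.
\item[(ii)] $|N(C)\cap N(C')|\leq\Delta Q^3$ for distinct classes $C,C'$.
\item[(iii)] In Case 2, every neighborhood in $\Gamma$ spans at most $\Delta^4s^2Q^{-6}$ edges.
\end{itemize}
Property (i) is part c). Distinct classes with the same label have disjoint neighborhoods, and for different labels (ii) follows from part d).

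For (iii), let $X$ be the neighborhood of $v$ in $\Gamma$. Then $X\subseteq X_{I(v)}$, and $|X|\leq2\Delta^2s$ by (i). The number of edges of $\Gamma[X]$ is at most $\sum_C|N(C)\cap X|^2$. The classes with label in $I(v)$ contain at most $2\Delta sQ$ vertices in total, and each contributes at most $2\Delta s\cdot\Delta|C|$. Every other class has $|N(C)\cap X|\leq\Delta Q^3$ by part d), and $\sum_C|N(C)\cap X|\leq\Delta|X|$. So $\Gamma[X]$ has at most
$$4\Delta^3s^2Q+2\Delta^4sQ^3=\Delta^4s^2\left(\frac{4Q}\Delta+\frac{2Q^3}s\right)\leq\Delta^4s^2Q^{-6}$$
edges. This proves the claim.

Properties (i)--(iii) depend only on $U_1,\dots,U_{j-1}$. Condition on these sets, and assume that the properties hold. It suffices to show that $\chi'(\mathcal H_j)=O(Q)$ with conditional probability $1-o(1/n)$. The vertices of $T_{j-1}$ lie in $U_j$ independently with probability
$$\pi=\frac1{L\theta_{j-1}}\leq\frac{\log^2n}L.$$

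\emph{Case 1.} Put $D=Q\min\{1,\log n/\Delta\}$. Then $D\geq n^{0.00099}$, and so $\Delta\leq D^{1/20}$. By (i) and \eqref{params}, the mean of $|N(C)\cap U_j|$ is at most $2\Delta s/L\leq D/2$. By (ii), the mean of $|N(C)\cap N(C')\cap U_j|$ is less than $1$. Hence by \eqref{chernoff}, with probability $1-o(1/n)$, the hypergraph $\mathcal H_j$ has degrees at most $D$ and codegrees at most $\log^2n\leq D^{1/20}$. It has at most $n\leq e^{\sqrt D}$ vertices. As $\log D=\Omega(\log n)$, Theorem~\ref{index} gives
$$\chi'(\mathcal H_j)=O(D\max\{1,\Delta/\log n\})=O(Q).$$

\emph{Case 2.} Put $d=\lceil Q\log n\rceil$. For $v\in T_{j-1}$, let $W_v$ be the set of its $\Gamma$-neighbors in $U_j$. By (i) and \eqref{params}, $\E|W_v|\leq2\Delta^2s/L\leq d/2$. By (iii), the expected number of edges of $\Gamma[W_v]$ is at most
$$\pi^2\Delta^4s^2Q^{-6}\leq Q^{-4}\log^6n\leq Q^{-3}.$$
Disjoint edges appear independently. So $\Gamma[W_v]$ contains a matching of size $K=10^6$ with probability at most $Q^{-3K}=n^{-3}$. Thus, with probability $1-o(1/n)$, the graph $\Gamma[U_j]$ has degrees at most $d$, and the edges in each of its neighborhoods are covered by $2K$ vertices. Each neighborhood then spans at most $2Kd$ edges. Theorem~\ref{AKS} with $f=d/(2K)$ gives $\chi(\Gamma[U_j])=O(d/\log d)=O(Q)$.
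\end{proof}

\subsection{Proof of Proposition~\ref{upper} for $s>n^{1/100}$}
Given that $v$ has label $j$, each neighbor of $v$ lies in $T_j$ with probability $\theta_j$. So the expected total weight of the colored vertices is at most $2n$. Fix a labeling for which this total is at most $20n$ and the conclusions of Lemmas~\ref{partition} and~\ref{step} hold. The number of classes created is at most
$$\sum_{j\leq J}\chi'(\mathcal H_j)+\frac{40n}s=O(LQ+n/s)=O(n/s).$$

The uncolored set is $R=Z\cup T_J$. Let $C\subseteq U_i'$ be a class. By Lemma~\ref{partition} and \eqref{class}, it has at most $4\Delta s/\log^2n$ neighbors in $T_J$, at most $2s$ neighbors in $U_i$, and at most $\Delta s/\log n$ further neighbors in $Z$. Each of them sends exactly one edge to $C$. Apply Lemma~\ref{complete} with $b=2s+2\Delta s/\log n$ and $t=\lceil s/\log n\rceil$. By \eqref{conds}, the number of additional colors is
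$$O\left(\frac ns+\Delta s+\frac{\Delta^2s}{\log n}+\Delta^2\right)=O(n/s).\qed$$

\section{Small color classes}\label{sec:small}
Now assume \eqref{conds} and $2\leq s\leq n^{1/100}$. Put
$$Q=4\lceil n^{1/100}\rceil,\qquad N=\frac{sQ^3}4,\qquad\sigma=\frac8{Q^3}=\frac{2s}N,\qquad p=\min\left\{\frac12,\frac{\log Q}{4s}\right\}.$$
Note that $N=O(n^{1/25})$ and $(1-p)^s\geq e^{-2ps}\geq Q^{-1/2}$.

Call a random proper coloring of a graph \emph{spread} if any two distinct vertices have the same color with probability at most $\sigma$. Let $\psi(\Gamma)$ be the least expected number of colors in a spread coloring of $\Gamma$. Giving each vertex its own color shows that $\psi(\Gamma)\leq|V(\Gamma)|$. Also, $\psi$ cannot increase when we pass to a subgraph.

We will show that random graphs have spread colorings with few colors. In turn, spread colorings of the earlier parts make the conflicts in each later part no worse than a random graph.

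\subsection{Spread colorings of random graphs}
The proof of the next lemma combines greedy coloring of random graphs, as in Grimmett and McDiarmid~\cite{GM}, with Hoeffding's method~\cite{Hoe} for the tails of $U$-statistics.

\begin{lemma}\label{spread}
Let $F$ be a graph on $[N]$ with maximum degree at most $N/(10s)$, and let $\Gamma=G(N,p)$. Then $\E\psi(F\cup\Gamma)\leq2Q^3$.
\end{lemma}
\begin{proof}
Partition $[N]$ uniformly at random into $Q^2$ blocks of size $M=sQ/4$. Each block has its own palette of $Q$ colors, and its vertices are colored in increasing order by the following rule.

When we reach a vertex $y$, a color of the palette is \emph{eligible} if it has been used fewer than $s$ times and appears on no $F$-neighbor of $y$. An eligible color that has been used $i$ times is \emph{open} if it appears on no $\Gamma$-neighbor of $y$ and an independent coin with success probability $(1-p)^{s-i}$ succeeds. If at least $Q/2$ colors are eligible and some color is open, give $y$ a uniformly random open color. Otherwise give $y$ a \emph{private} color, which is used nowhere else. The result is a proper coloring of $F\cup\Gamma$.

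First we average over $\Gamma$ as well. The pairs joining $y$ to earlier vertices have not been examined when we reach $y$. Hence the eligible colors are open independently, each with probability exactly $(1-p)^s$. By symmetry, given the block and the earlier colors, $y$ receives any given color of the palette with probability at most $2/Q$.

At most $M/s=Q/4$ colors have been used $s$ times. The number of $F$-neighbors of $y$ in its block is hypergeometric with mean at most $Q/40$, so it exceeds $Q/4$ with probability at most $e^{-Q/24}$. Therefore $y$ receives a private color with probability at most $e^{-Q/24}+e^{-\sqrt Q/2}$. The expected total number of colors is thus at most $Q^3+o(1)$.

It remains to show that the coloring is spread for almost every fixed $\Gamma$. Fix distinct vertices $x,y$. For a set $A$ of $M-2$ other vertices, let $f_A=f_A(\Gamma)$ be the probability that $x$ and $y$ get the same color, given $\Gamma$ and given that $A\cup\{x,y\}$ is a block. Let $g$ be the average of $f_A$ over all $A$. Given $\Gamma$, the vertices $x$ and $y$ have the same color with probability
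$$\frac{M-1}{N-1}\,g\leq\frac g{Q^2}.$$
So we need $g\leq8/Q$.

If $xy\in E(\Gamma)$, then $g=0$. Condition on $xy\notin E(\Gamma)$, an event of probability at least $1/2$. We showed that the unconditional mean of $f_A$ is at most $2/Q$, so now $\E f_A\leq4/Q$. As $0\leq f_A\leq1$, this gives $\E e^{f_A}\leq1+4(e-1)/Q\leq e^{7/Q}$. Since $f_A$ depends only on $\Gamma[A\cup\{x,y\}]$, the variables $f_A$ for pairwise disjoint sets $A$ are now independent. Moreover, $Q^2g$ is the average of $f_{A_1}+\dots+f_{A_{Q^2}}$ over all sequences of $Q^2$ pairwise disjoint sets. By Jensen's inequality,
$$\E e^{Q^2g}\leq e^{7Q},\qquad\text{and hence}\qquad\P(g>8/Q)\leq e^{-Q}.$$
Thus the coloring is spread for all $\Gamma$ outside an event of probability at most $N^2e^{-Q}$. On that event we use $\psi\leq N$. Altogether, $\E\psi(F\cup\Gamma)\leq Q^3+o(1)$.
\end{proof}

\subsection{A partition with few edges between parts}
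\begin{lemma}\label{parts}
There is a partition of $V(G)$ into a set $R$ of at most $n/s$ vertices and $O(n/N)$ parts $U_1,U_2,\dots$ with the following properties.
\begin{itemize}
\item[a)] Each part has at most $N$ vertices.
\item[b)] Each vertex of a part is close to at most $N/(10s)$ vertices of that part.
\item[c)] For any two vertices $v,v'$, at most $p/\sigma$ parts contain two or more vertices of $N(v)\cup N(v')$.
\item[d)] Each part is independent, and at most two edges join any two parts.
\end{itemize}
\end{lemma}
\begin{proof}
Put each vertex independently into one of $L=\lceil2n/N\rceil$ parts, chosen uniformly. The mean size of a part is at most $N/2$. The mean of the number in b) is at most $\Delta^2/L\leq cN/(2s)$. So a) and b) hold with high probability by \eqref{chernoff}.

For c), reveal the parts of the vertices of $N(v)\cup N(v')$ one at a time. Each lands in a previously seen part with conditional probability at most $2\Delta/L$. So the number in c) is dominated by a binomial variable with mean at most
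$$\frac{4\Delta^2}L\leq\frac{4\Delta^2s}{\sigma n}\leq\frac{4c}\sigma\min\left\{1,\frac{\log n}s\right\}\leq\frac{1600\,c\,p}\sigma\leq\frac p{2\sigma}.$$
Since $p/\sigma\geq Q^2/32$, property c) also holds with high probability.

A given part contains an edge with probability at most $n\Delta/L^2=O(n^{-0.42})$, because $\Delta\leq\sqrt n$. Three edges between two parts form a forest with $r\leq3$ components and $r+3$ vertices, and $G$ contains $O(n^r\Delta^3)$ such forests. Hence a given part is joined to some other part by at least three edges with probability
$$O\left(\sum_{r=1}^3L\cdot\frac{n^r\Delta^3}{L^{r+3}}\right)=O\left(\frac{N^5\Delta^3}{n^2}\right)=O(n^{-0.3}).$$
By Markov's inequality, with high probability at most $Ln^{-1/4}$ parts have one of these two defects. Move their vertices to $R$. Then d) holds, and $|R|\leq LNn^{-1/4}\leq n/s$.
\end{proof}

\subsection{Proof of Proposition~\ref{upper} for $s\leq n^{1/100}$}
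Fix a partition as in Lemma~\ref{parts}, and give each vertex of $R$ its own color. We color the parts in turn, each with new colors. Define two graphs on $U_j$:
\begin{itemize}
\item $F_j$ joins the pairs of close vertices.
\item $\Gamma_j$ joins distinct $v,v'$ if there are distinct vertices $x\in N(v)$ and $y\in N(v')$ that lie in an earlier part and have the same color.
\end{itemize}
Given the colorings of the earlier parts, color $U_j$ by a spread coloring of $F_j\cup\Gamma_j$ whose expected number of colors is $\psi(F_j\cup\Gamma_j)$.

The resulting coloring is harmonious. No class contains two close vertices, so two edges between the same two classes would have four distinct ends. Neither class can then be a single vertex of $R$. They cannot lie in the same part, since parts are independent. They cannot lie in different parts either, because the later class is independent in the corresponding graph $\Gamma_j$.

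To count the colors, fix $j$. Call $i<j$ a \emph{link} for the pair $\{v,v'\}\subseteq U_j$ if there are edges $xv$ and $yv'$ with distinct $x,y\in U_i$. By Lemma~\ref{parts}~d), each $i$ is a link for at most one pair, and it determines $\{x,y\}$. Let $\xi_i$ indicate that $x$ and $y$ have the same color. Then $vv'\in E(\Gamma_j)$ exactly when $\xi_i=1$ for some link $i$ of $\{v,v'\}$.

Given the colorings of $U_1,\dots,U_{i-1}$, the coloring of $U_i$ is spread, so $\xi_i=1$ with conditional probability at most $\sigma$. Hence the $\xi_i$ can be coupled to lie below independent indicators of mean $\sigma$. Different pairs have disjoint sets of links, and by Lemma~\ref{parts}~c) each pair has at most $p/\sigma$ links. It follows that $\Gamma_j$ can be coupled to be a subgraph of the binomial random graph on $U_j$ with edge probability $p$.

The graph $F_j$ is not random, and by Lemma~\ref{parts} it has at most $N$ vertices and maximum degree at most $N/(10s)$. Add vertices to reach exactly $N$. Lemma~\ref{spread} and the monotonicity of $\psi$ now give
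$$\E\psi(F_j\cup\Gamma_j)\leq2Q^3=\frac{8N}s.$$
The expected total number of colors is therefore at most $|R|+O(n/N)\cdot8N/s=O(n/s)$, and some outcome uses no more. This proves Proposition~\ref{upper}, and with it Theorem~\ref{main}.\qed

\end{document}
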